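\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\emp}{\emptyset}
\newcommand{\bec}{\mathbb C}
\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}
\newcommand{\pf}{{\mathcal P}_f}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The second dual of an infinite semigroup algebra is never semisimple,
and other results about means, radicals, and $\beta S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The means on a semigroup $S$ span the Banach algebra $M(S)=l_1(S)^{**}$, and the
difference of two left invariant means lies in its radical. Granirer showed in
1973 that $L^1(G)^{**}$ is not semisimple if the infinite locally compact group
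$G$ is amenable or nondiscrete, leaving the case of nonamenable discrete groups.
We settle that case, and prove much more: $M(S)$ is not semisimple for any
infinite semigroup $S$. The same holds for the second dual of every infinite
dimensional $l_1$-algebra with nonnegative structure constants, including all
weighted semigroup algebras. If $S$ is infinite and cancellative, the radical of
$M(S)$ has dimension $2^{2^{|S|}}$. For such $S$ we also find distinct $p,q$ in
the smallest ideal $K(\beta S)$ with $pr=qr$ for all $r\in K(\beta S)$. So
$l_1(\beta S)$ is not semisimple either, which for $S=\ben$ solves a problem of
Dales, Lau, and Strauss. Finally, the radicals of $M(\ben)$ and $M(\bez)$ contain
nilpotent elements of every index which are carried by sets of Banach density zero.
\end{abstract}

\section{Two algebras associated with a semigroup}

We first fix some terminology. We write $\pf(X)$ for the collection of nonempty
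finite subsets of $X$. Semigroups are discrete. Algebras are complex and need not
have an identity. An algebra $\mathcal A$ is {\it semisimple\/} if its Jacobson
radical is $\{0\}$. It is {\it semiprime\/} if $x{\mathcal A}x=\{0\}$ holds only
for $x=0$ or, equivalently, if it has no nonzero ideal whose square is $\{0\}$.
The radical contains every nilpotent ideal, so semisimple algebras are semiprime.

The subsections below describe the algebra spanned by the means on $S$, a more
general setting for that algebra, and the algebra spanned by the ultrafilters on $S$.

\subsection{The algebra spanned by the means}

For a set $S$, let $M(S)=l_\infty(S)^*=l_1(S)^{**}$. We regard its members also
as regular Borel measures on $\beta S$, and write $\mu(A)$ for $\mu(\chi_A)$ when
$A\subseteq S$. The unit mass at $s$ is $\delta_s$. The cone $M_+(S)$ of positive
functionals spans $M(S)$, and $\|\mu\|=\mu(S)$ for $\mu\in M_+(S)$. The set of
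{\it means\/} is $MN(S)=\{\mu\in M_+(S):\mu(S)=1\}$.

We say that $\mu$ is {\it carried by\/} $Y\subseteq S$ if $\mu(f)=0$ whenever $f$
vanishes on $Y$. These functionals make up the weak* closure of $l_1(Y)$, which we
identify with $M(Y)$. A positive member of $M(Y)$ is a weak* limit of finitely
supported positive members of $l_1(Y)$ with the same norm.

If $S$ is a semigroup, then $M(S)$ is a Banach algebra under the product
$$(\mu\nu)(f)=\mu\big(s\mapsto\nu(t\mapsto f(st))\big).$$
A mean $\lambda$ is left invariant exactly when $\nu\lambda=\nu(S)\lambda$ for all
$\nu\in M(S)$. The set of such means is $LIM(S)$. If it is nonempty, $S$ is
{\it left amenable\/}, and the {\it Banach density\/} of $A\subseteq S$ is
$d^*(A)=\sup\{\lambda(A):\lambda\in LIM(S)\}$.

Glasscock, Hindman, and Strauss \cite[Theorem 2.8]{GHS} proved that, for left
amenable $S$, the ultrafilters having no member of Banach density zero form an
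ideal $\Delta^*(S)$ of $\beta S$. Their proof rests on the fact that $LIM(S)$ is
preserved by multiplication on the right. This fact has a much older
consequence: the differences of left invariant means span an ideal of $M(S)$ with
square $\{0\}$. Our starting point is the question of how much of this ideal
structure depends on amenability.

The radical of the second dual of a group algebra was studied by Civin and Yood
\cite{CY} in 1961. Granirer \cite{Gr} proved that $L^1(G)^{**}$ has a nonzero,
indeed nonseparable, radical whenever $G$ is a nondiscrete locally compact group
or an infinite amenable discrete group. The case of nonamenable discrete groups,
and even of the free group on two generators, is left open in the memoirs of
Dales and Lau \cite{DL} and of Dales, Lau, and Strauss \cite{DLS}, and we know of
no later solution. We shall treat groups in Corollary \ref{corgroups} and all
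semigroups in Theorem \ref{thmmain}.

\subsection{Positive convolutions}

Our proof for general semigroups passes to quotient algebras which need not be
semigroup algebras. The following setting includes them.

\begin{definition}\label{defconv} A {\it positive convolution\/} on a set $S$ is a
product which makes $l_1(S)$ a Banach algebra and satisfies
$\delta_s\delta_t\geq0$ for all $s,t\in S$. It is extended to $M(S)$ by the first
Arens product,
$$(\mu\nu)(f)=\mu\big(s\mapsto\nu(t\mapsto(\delta_s\delta_t)(f))\big).$$
\end{definition}

A semigroup gives the example $\delta_s\delta_t=\delta_{st}$. More generally, let
$\omega:S\to(0,\infty)$ be a {\it weight\/}, so that
$\omega(st)\leq\omega(s)\omega(t)$. The weighted algebra $l_1(S,\omega)$ is
isometrically isomorphic to $l_1(S)$ with the positive convolution
$\delta_s\delta_t=\frac{\omega(st)}{\omega(s)\omega(t)}\delta_{st}$. Dales and Lau
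\cite{DL} raised the question of semisimplicity for second duals of weighted
group algebras, and White \cite{W} proved that $l_1(\bez,\omega)^{**}$ is never
semisimple.

The following standard properties of the Arens product will be used without
comment. The space $M(S)$ is a Banach algebra, and products of positive elements
are positive. The map $\mu\mapsto\mu\nu$ is weak* continuous for each
$\nu\in M(S)$, and the map $\nu\mapsto x\nu$ is weak* continuous for each
$x\in l_1(S)$. Also $(\mu\nu)(f)=\mu\big(s\mapsto(\delta_s\nu)(f)\big)$.

We need four classical facts about Banach spaces. For $\sigma\in M_+(S)$, let
$I_\sigma=\{\mu\in M(S):|\mu|\leq\sigma\}$.

\begin{theorem}\label{thmfacts} Let $S$ be a set.
\begin{itemize}
\item[(1)] Every weak* null sequence in $M(S)$ is weakly null.
\item[(2)] Each $I_\sigma$ is convex and weakly compact. If
$\langle\mu_n\rangle_{n=1}^\infty$ is weakly null, each $\mu_n$ is absolutely
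continuous with respect to $\sigma$, and $\epsilon>0$, then there is $t>0$ with
$\dist(\mu_n,I_{t\sigma})<\epsilon$ for all $n$.
\item[(3)] A weakly compact projection on $M(S)$ has finite rank.
\item[(4)] An infinite dimensional complemented subspace of $l_\infty(S)$ has a
complemented subspace isomorphic to $l_\infty(\ben)$.
\end{itemize}\end{theorem}

\begin{proof} Statement (1) is Grothendieck's theorem. Statement (2) is the
Dunford--Pettis criterion for weak compactness in $L^1(\sigma)$. Statement (3)
holds because $L^1$-spaces have the Dunford--Pettis property, so that the square
of a weakly compact operator is compact. For these see \cite{Gro} and \cite{Di}.
Rosenthal \cite{R} proved that every infinite dimensional injective Banach space
contains a copy of $l_\infty(\ben)$. Such a copy is always complemented, and this
gives (4).\end{proof}

\subsection{The algebra spanned by the ultrafilters}

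Let $S$ be a semigroup. The ultrafilters on $S$ form a subsemigroup $\beta S$ of
$MN(S)$. As in \cite{GHS}, put $Bq^{-1}=\{s\in S:B\in sq\}$ for $B\subseteq S$ and
$q\in\beta S$, so that $B\in pq$ if and only if $Bq^{-1}\in p$.

Both $\beta S$ and $MN(S)$ are compact Hausdorff right topological semigroups.
Any such semigroup $T$ contains an idempotent and has a smallest ideal $K(T)$.
This ideal meets every left ideal. It is the union of the minimal left ideals,
which are compact and pairwise disjoint. Each of its points lies in a set $eTe$
which is a group with identity $e$. See \cite[Chapters 1 and 2]{HS}.

The closed linear span of $\beta S$ in $M(S)$ is the semigroup algebra
$l_1(\beta S)$. Whether $l_1(\beta\ben)$ is semisimple was asked in \cite{DLS}. The
problem is the subject of a paper of Dales, Strauss, Zelenyuk, and Zelenyuk
\cite{DSZZ}, where it remains unresolved. We solve it in Corollary \ref{corlone}.

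\section{The smallest ideal of the semigroup of means}

We show in this section that $K\big(MN(S)\big)$ can take the place of $LIM(S)$ in
any semigroup. The first lemma is an argument of Perron--Frobenius type.

\begin{lemma}\label{lemPF} Let $S$ have a positive convolution, let $e\in M_+(S)$
be a nonzero idempotent, and let $\Gamma$ be the set of nonzero positive members
of $eM(S)e$. If for each $g\in\Gamma$ there is $g'\in\Gamma$ with $g'g=e$, then
$eM(S)e=\bec e$.\end{lemma}

\begin{proof} If $g'g=e$ and $g''g'=e$, then $g''=g''g'g=g$. So each member of
$\Gamma$ is invertible in the algebra $eM(S)e$, with its inverse in $\Gamma$.

Let $g\in\Gamma$. Since $e=(g')^ng^n$, the spectral radius
$\lim_n\|g^n\|^{1/n}$ is positive. Rescale $g$ so that it equals $1$. For $0<t<1$,
the element $e+\sum_{n=1}^\infty t^ng^n$ lies in $\Gamma$, and hence so does its
inverse $e-tg$. Letting $t\to1$, we get $e-g\geq0$.

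Suppose that $e-g\neq0$, and let $w\in\Gamma$ be its inverse. For every $n$,
$$e+g+\cdots+g^{n-1}=w(e-g^n)\leq w.$$
The norm is additive on positive elements, so $\sum_{j=1}^\infty\|g^j\|\leq\|w\|$.
Then $\|g^j\|<1$ for some $j$, and the spectral radius is less than $1$, a
contradiction. Thus $g=e$. Since $\Gamma$ spans $eM(S)e$, the lemma follows.
\end{proof}

The next theorem says in particular that the groups in $K\big(MN(S)\big)$ are
trivial. That phenomenon is known. It underlies the rigidity of Hamana's
injective envelopes \cite{H}, and Marrakchi \cite{M} established it for compact
convex semigroups. Our purpose is to apply it to the radical.

\begin{theorem}\label{thmband} Let $S$ be a semigroup.
\begin{itemize}
\item[(1)] If $\mu,\lambda\in K\big(MN(S)\big)$ and $\nu\in M(S)$, then
$\mu^2=\mu$ and $\mu\nu\lambda=\nu(S)\mu\lambda$.
\item[(2)] If $S$ is left amenable, then $K\big(MN(S)\big)=LIM(S)$.
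\end{itemize}\end{theorem}

\begin{proof} (1) Pick an idempotent $e$ such that $eMN(S)e$ is a group containing
$\mu$. The nonzero positive members of $eM(S)e$ are the positive multiples of
members of this group. By Lemma \ref{lemPF} the group is $\{e\}$. Thus $\mu$ is
idempotent and $\mu\nu\mu=\mu$ for every mean $\nu$. The same is true of $\lambda$
and of $\mu\lambda$. So for every mean $\nu$,
$$\mu\nu\lambda=(\mu\lambda\mu)\nu(\lambda\mu\lambda)
=(\mu\lambda)(\mu\nu\lambda)(\mu\lambda)=\mu\lambda.$$
The general case follows by linearity.

(2) Let $\lambda\in LIM(S)$ and $\nu\in MN(S)$. Then $\nu\lambda=\lambda$, and
$\lambda\nu$ is left invariant. So $LIM(S)$ is an ideal of $MN(S)$ which is
contained in every ideal.\end{proof}

\begin{definition}\label{defJ} For a semigroup $S$, let $J(S)$ be the norm closed
linear span of $\{\mu-\lambda:\mu,\lambda\in K(MN(S))\}$.\end{definition}

\begin{theorem}\label{thmJ} For every semigroup $S$, $J(S)$ is an ideal of $M(S)$
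and $J(S)^3=\{0\}$. If $S$ is cancellative and has infinite cardinality $\kappa$, then
\begin{itemize}
\item[(1)] $J(S)$ and the radical of $M(S)$ have dimension $2^{2^\kappa}$, and
\item[(2)] $J(S)^2=\{0\}$ if and only if $S$ is left amenable.
\end{itemize}\end{theorem}

\begin{proof} The means span $M(S)$, so $J(S)$ is an ideal. Every $\nu\in J(S)$
has $\nu(S)=0$, so $J(S)^3=\{0\}$ by Theorem \ref{thmband}(1).

(1) By \cite[Theorem 6.42]{HS}, $\beta S$ has $2^{2^\kappa}$ minimal left ideals.
Let $L$ be one of them. The means supported on $L$ form a weak* closed convex set
which is preserved by left multiplication by each $\delta_s$. They therefore form
a left ideal of $MN(S)$, and we may pick $\lambda_L\in K\big(MN(S)\big)$ supported
on $L$. The means $\lambda_L$ have disjoint supports, so they are linearly
independent. Since $|M(S)|\leq2^{2^\kappa}$, this proves (1).

(2) If $S$ is left amenable, apply Theorem \ref{thmband}(2). Otherwise, take
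distinct minimal left ideals $L$ and $L'$, and pick $s\in S$ such that
$x=\delta_s\lambda_L-\lambda_L\neq0$. Then $x\in J(S)$. The measure $x\lambda_L=x$
is supported on $L$, while $x\lambda_{L'}$ is supported on $L'$. Hence
$x(\lambda_L-\lambda_{L'})\neq0$.\end{proof}

\begin{corollary}\label{corgroups} Let $G$ be a locally compact group. Then
$L^1(G)^{**}$ is semisimple if and only if $G$ is finite.\end{corollary}

\begin{proof} Use Maschke's theorem if $G$ is finite, Theorem \ref{thmJ} if $G$ is
infinite and discrete, and Granirer's theorem \cite{Gr} if $G$ is not discrete.
\end{proof}

\section{Minimal left cones in a semiprime second dual}

If $S$ has a zero $0$, then $K\big(MN(S)\big)=\{\delta_0\}$ and $J(S)=\{0\}$, however
large $S$ may be. One can factor out $\delta_0$, but then multiplication no longer
preserves total mass. For this reason we turn from means to cones.

In this section and the next, $S$ is a set with a positive convolution, and we
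abbreviate $M(S)$ and $M_+(S)$ to $M$ and $M_+$.

\begin{definition}\label{defcone} A {\it left cone\/} is a weak* closed convex cone
$C\subseteq M_+$ such that $C\neq\{0\}$ and $\delta_sC\subseteq C$ for all $s\in S$.
\end{definition}

If $C$ is a left cone, then $M_+C\subseteq C$ by weak* continuity. The set
$C\cap MN(S)$ is nonempty and compact, so by Zorn's Lemma $C$ contains a minimal
left cone.

\begin{lemma}\label{lemcone} Assume that $M$ is semiprime, and let $C$ be a minimal
left cone. There is an idempotent $e\in C$ such that $C=M_+e$ and $eMe=\bec e$.
\end{lemma}

\begin{proof} Consider any $\nu\in C$ with $C\nu\neq\{0\}$. By minimality,
$\{c\in C:c\nu=0\}=\{0\}$. The continuous function $c\mapsto(c\nu)(S)$ is therefore
bounded away from $0$ on $C\cap MN(S)$. So there is $\eta>0$ such that
\begin{equation}\label{eqbelow}
\|c\nu\|\geq\eta\|c\|\quad\hbox{for all }c\in C.
\end{equation}
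If a net $\langle c_\alpha\nu\rangle$ in $C\nu$ converges, then its norms converge,
so $\langle c_\alpha\rangle$ is eventually bounded and has a cluster point in $C$.
Thus $C\nu$ is closed. It is a left cone contained in $C$, so $C\nu=C$.

Such a $\nu$ exists. Indeed, take $c\in C\setminus\{0\}$. Since $M$ is semiprime,
$cac\neq0$ for some $a\in M_+$, and we let $\nu=ac$. The set $\{c\in C:c\nu=\nu\}$ is
then a nonempty semigroup, and it is compact by (\ref{eqbelow}). Let $e$ be an
idempotent in it. Then $0\neq e\in Ce$, so $Ce=C$ by the first paragraph, and
consequently $C=M_+e$.

Let $g$ be a nonzero positive member of $eMe$. Then $g\in C$ and $eg=g\neq0$, so
$Cg=C$. Pick $c\in C$ with $cg=e$. Then $ec$ is a positive member of $eMe$ and
$(ec)g=e$. Lemma \ref{lemPF} now applies.\end{proof}

For the rest of this section we assume that $M$ is semiprime and that $e$ is as
in Lemma \ref{lemcone}. We put $E=Me$ and $R=eM$, and let $Z$ be the weak* closed
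linear span of $ER$. For $b\in R$ and $c\in E$, define the scalar
$\langle b,c\rangle$ by $bc=\langle b,c\rangle e$.

\begin{lemma}\label{lempair} The pairing of $R$ and $E$ is nondegenerate in both
variables. If $z\in Z$ and $zE=\{0\}$, then $z=0$.\end{lemma}

\begin{proof} If $c\in E$ and $Rc=\{0\}$, then $cMc=ceMc=\{0\}$, so $c=0$. If $b\in R$
and $bE=\{0\}$, then $bMb=bMeb=\{0\}$, so $b=0$.

Let $z\in Z$ with $zE=\{0\}$. For $b\in R$ we have $bz\in R$ and $bzE=\{0\}$, so
$bz=0$. Multiplication on the right is weak* continuous. It follows both that
$Zz=\{0\}$ and that $ZM\subseteq Z$. Hence $zMz=\{0\}$, and $z=0$.\end{proof}

The next proof was suggested by the theorem of Cembranos \cite{C} that a space of
continuous functions from an infinite compact space to an infinite dimensional
Banach space has a complemented copy of $c_0$, and so is not a Grothendieck space.
Here Lemma \ref{lempair} makes $Z$ behave like the dual of such a space.

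\begin{theorem}\label{thmfinite} The spaces $E$ and $R$ are finite dimensional.
\end{theorem}

\begin{proof} By Lemma \ref{lempair}, if one of them is finite dimensional, so is
the other. Suppose that neither is.

We first construct bounded sequences $\langle c_n\rangle_{n=1}^\infty$ in $E$ and
$\langle b_n\rangle_{n=1}^\infty$ in $R$ such that $c_n\to0$ weak* and $b_nc_n=e$.
The map $\mu\mapsto\mu e$ is the adjoint of a projection $P$ of infinite rank on
$l_\infty(S)$. By Theorem \ref{thmfacts}(4) there is a bounded linear surjection
$Q:l_\infty(S)\to l_\infty(\ben)$ with $QP=Q$. Let $m$ be an invariant mean on
$(\ben,+)$. The functions $\gamma_\theta(n)=\exp(2\pi in\theta)$, for
$\theta\in[0,1)$, are orthonormal with respect to $m$. Define
$$c_\theta(f)=m\big((Qf)\,\overline{\gamma_\theta}\big).$$
Then $c_\theta\in E\setminus\{0\}$ and $\|c_\theta\|\leq\|Q\|$. By Lemma
\ref{lempair}, pick $b_\theta\in R$ with $b_\theta c_\theta=e$. Since $[0,1)$ is
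uncountable, there are $N\in\ben$ and distinct $\theta_1,\theta_2,\ldots$ with
$\|b_{\theta_n}\|\leq N$. Put $b_n=b_{\theta_n}$ and $c_n=c_{\theta_n}$. By Bessel's
inequality, $c_n\to0$ weak*.

Let $U$ be the closed unit ball of $R$. We claim that, for any sequence
$\langle y_n\rangle_{n=1}^\infty$ in $U$, the sequence $z_n=c_ny_n$ is weakly null.
It is a bounded sequence in $Z$, and for each $c\in E$,
$$z_nc=\langle y_n,c\rangle c_n\to0\quad\hbox{weak*}.$$
So every weak* cluster point $z$ satisfies $zE=\{0\}$, and is $0$ by Lemma
\ref{lempair}. Thus $z_n\to0$ weak*, and the claim follows from Theorem
\ref{thmfacts}(1).

Let $\epsilon=\frac1{2N}$. We show next that there are $n\in\ben$ and
$\sigma\in M_+$ such that
\begin{equation}\label{eqnear}
\dist(c_ny,I_\sigma)<\epsilon\quad\hbox{for all }y\in U.
\end{equation}
If not, we can choose $y_n\in U$ inductively so that $z_n=c_ny_n$ satisfies
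$\dist(z_n,I_{\sigma_n})\geq\epsilon$, where $\sigma_n=n\sum_{i<n}|z_i|$. Let
$\tau=\sum_{i=1}^\infty2^{-i}|z_i|$. By the claim and Theorem \ref{thmfacts}(2),
pick $t>0$ with $\dist(z_n,I_{t\tau})<\epsilon/2$ for all $n$. Pick $k$ such that
$\tau'=\sum_{i=1}^k2^{-i}|z_i|$ satisfies $t\|\tau-\tau'\|<\epsilon/2$. A member of
$I_{t\tau}$ has the form $h\tau$ for a Borel function $h$ with $|h|\leq t$, and is
within $\epsilon/2$ of $h\tau'$. If $n>\max\{k,t\}$, then $h\tau'\in I_{\sigma_n}$.
For such $n$ we get $\dist(z_n,I_{\sigma_n})<\epsilon$, a contradiction.

Take $n$ and $\sigma$ as in (\ref{eqnear}), and let $H=b_nI_\sigma$, a weakly compact
convex set. Given $y\in U$, write $c_ny=\mu+\nu$ with $\mu\in I_\sigma$ and
$\|\nu\|<\epsilon$. Then
$$y=b_nc_ny=b_n\mu+b_n\nu\in H+\tfrac12U.$$
Iterating, we obtain $y=\sum_{j=0}^\infty2^{-j}h_j$ with each $h_j\in H$. So
$U\subseteq2H$, and the projection $\mu\mapsto e\mu$ of $M$ onto $R$ is weakly
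compact. By Theorem \ref{thmfacts}(3), $R$ is finite dimensional, a contradiction.
\end{proof}

\section{The second dual is never semisimple}

Finite ideals of a semigroup produce finite dimensional ideals of $M$, so Theorem
\ref{thmfinite} is not yet a contradiction. We begin by removing that source of
finite dimensional ideals.

\begin{definition}\label{defcompact} Let $B$ be the closed unit ball of $l_1(S)$
with a formal identity $1$ adjoined, where $|1|=1\geq0$. For $s\in S$, let
$O_s=\{a\delta_sb:a,b\in B\}$. The point $s$ is {\it compact\/} if $O_s$ is
relatively compact in the norm topology.\end{definition}

A bounded subset of $l_1(S)$ is relatively compact exactly when its members are
uniformly small in norm outside suitable finite sets. So such a set is carried by
a countable set, and any set whose members are dominated in modulus by its
members is again relatively compact. Note also that $|ab|\leq|a|\,|b|$ for
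$a,b\in l_1(S)$.

\begin{lemma}\label{lemreduce} Assume that $M$ is semiprime. Then the set $W$ of
compact points is finite. Moreover, $S\setminus W$ has a positive convolution with
no compact points for which $M(S\setminus W)$ is semiprime.\end{lemma}

\begin{proof} For $s\in S$, let $Y_s$ be the union of the supports of the members
of $O_s$. If $u\in Y_s$, then $\delta_u\leq t\,a\delta_sb$ for some $t>0$ and some
positive $a,b\in B$. So every member of $O_u$ is dominated in modulus by a member
of $tO_s$. Consequently $Y_u\subseteq Y_s$, and $l_1(Y_s)$ is an ideal of $l_1(S)$.
It also follows that, if $s\in W$, then $Y_s$ is a countable subset of $W$. If $Y$
is any union of sets $Y_s$, then $l_1(Y)$ is an ideal of $l_1(S)$, and by taking
weak* limits one variable at a time we see that $M(Y)$ is an ideal of $M$.

Suppose that $W$ is infinite. Then we may take such a set $Y\subseteq W$ which is
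countably infinite. For $s\in Y$, the operator $x\mapsto\delta_sx$ on $l_1(Y)$ is
compact, so its adjoint has separable range. Since $l_\infty(Y)$ is not separable,
some $\mu\in M(Y)\setminus\{0\}$ annihilates all of these ranges. That is,
$\delta_s\mu=0$ for all $s\in Y$. Then $\mu M\mu\subseteq M(Y)\mu=\{0\}$, a
contradiction.

So $W$ is finite, and we may assume that it is nonempty. An ideal of a semiprime
algebra is itself semiprime. Thus the finite dimensional ideal $M(W)=l_1(W)$ is
semisimple and has an identity $z$. For $\mu\in M$ we have $z\mu=z\mu z=\mu z$.
Hence $M/M(W)$ is isomorphic to the ideal $\{\mu-\mu z:\mu\in M\}$, and is semiprime.

Give $l_1(S\setminus W)$ the product of $l_1(S)/l_1(W)$. This is a positive
convolution, and $M(S\setminus W)$ is isomorphic to $M/M(W)$. Since only finitely
many coordinates have been deleted, a compact point for the new convolution would
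be compact for the old one.\end{proof}

\begin{lemma}\label{lemuniform} Assume that $S\neq\emp$, that $M$ is semiprime,
and that there are no compact points. There exist an infinite set $T\subseteq S$
and a minimal left cone $C\subseteq M(T)$ such that $c(Y)=0$ whenever $c\in C$,
$Y\subseteq S$, and $|Y|<|T|$.\end{lemma}

\begin{proof} Since $M_+$ is a left cone, we may choose $T\subseteq S$ of least
cardinality such that $M(T)$ contains a left cone. Let $C\subseteq M(T)$ be a
minimal left cone, and let $e$, $E$, and $R$ be as in the previous section.

Suppose that $c\in C$ and $c(\{s\})=t>0$. For $a,b\in B$,
$$t\,|a\delta_sb|\leq|a|\,c\,|b|=(|a|c)(e|b|)\in ER.$$
By Theorem \ref{thmfinite}, the measures $|a|\,c\,|b|$ form a bounded subset of a
finite dimensional space. Their images under the bounded linear map
$\mu\mapsto\langle\mu(\{u\})\rangle_{u\in S}$ form a relatively compact subset of
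$l_1(S)$. So $s$ is compact, contrary to assumption. Thus the members of $C$
vanish on finite sets, and $T$ is infinite.

Now let $\theta<|T|$ be an infinite cardinal, and call a subset of $S$ {\it small\/}
if its cardinality is at most $\theta$. Suppose that some member of $C$ is positive
on a small set. Let
$$C'=\{\mu\in M_+:\mu\hbox{ is carried by a small set and }\mu\leq c
\hbox{ for some }c\in C\}.$$
Then $C'$ is a nonzero convex cone. Each $\delta_s\delta_t$ has countable support,
so $\delta_sC'\subseteq C'$ for all $s$. The weak* closure of $C'$ is therefore a
left cone.

Pick $c_1,\ldots,c_n\in C$ which span $E$, and let $\sigma=c_1+\cdots+c_n$. Countable
unions of small sets are small, so some small set $Y_0$ maximizes $\sigma(Y_0)$.
For every small $Y$ we have $\sigma(Y\setminus Y_0)=0$, and so $c(Y\setminus Y_0)=0$
for all $c\in C$. Hence $C'$ and its closure lie in $M(Y_0)$. This contradicts the
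choice of $T$.\end{proof}

We come to the principal result of the paper. The last part of its proof combines
Day's convexity argument \cite{Da} with the use of disjoint supports, a device
familiar from the work on counting invariant means; see for example \cite{K}.

\begin{theorem}\label{thmmain} Let $S$ be an infinite semigroup or, more generally,
an infinite set with a positive convolution. Then $M(S)$ has a nonzero ideal whose
square is $\{0\}$. In particular, $M(S)$ is not semisimple.\end{theorem}

\begin{proof} Suppose that $M$ is semiprime. By Lemma \ref{lemreduce}, we may assume
that there are no compact points. Take $T$ and $C$ from Lemma \ref{lemuniform}, let
$\kappa=|T|$, and take $e\in C$ from Lemma \ref{lemcone}. By Theorem
\ref{thmfinite}, $E=Me$ has a finite basis $c_1,\ldots,c_n$.

We first show that $e$ is determined by $\kappa$ equations. Choose
$t_1,\ldots,t_k\in T$ so that $\delta_{t_1}e,\ldots,\delta_{t_k}e$ is a basis for the
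span of $\{\delta_te:t\in T\}$. There are bounded functions $\phi_i$ on $T$ with
$\delta_te=\sum_{i=1}^k\phi_i(t)\delta_{t_i}e$. Recalling that $e\in M(T)$, define
members of $l_1(S)$ by
$$r_t=\delta_t-\sum_{i=1}^k\phi_i(t)\delta_{t_i}\quad(t\in T),\qquad
u=\sum_{i=1}^ke(\phi_i)\delta_{t_i}.$$
If $x\in M$ and $r_tx=0$ for all $t\in T$, then for $f\in l_\infty(S)$,
$$(ex)(f)=e\big(t\mapsto(\delta_tx)(f)\big)
=\sum_{i=1}^ke(\phi_i)(\delta_{t_i}x)(f)=(ux)(f),$$
so $ex=ux$. In particular $ue=e$. Thus $x=e$ is a solution of the system
\begin{equation}\label{eqsystem}
r_tx=0\ \ (t\in T),\qquad ux=x,\qquad xc_j=ec_j\ \ (1\leq j\leq n).
\end{equation}
It is the only solution in $M$. For if $x$ is a solution, then $x=ux=ex$, so
$x-e\in eM$ and $(x-e)E=\{0\}$. By Lemma \ref{lempair}, $x=e$.

Let $F\in\pf(T)$, let $m\in\ben$, and let $Y\subseteq T$ with $|Y|<\kappa$. Let $\Sigma$
be the convex set of finitely supported positive members of $l_1(T\setminus Y)$ with
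norm $\|e\|$. We claim that some $x\in\Sigma$ satisfies
\begin{equation}\label{eqapprox}
\|r_tx\|<\tfrac1m\ \ (t\in F),\quad\|ux-x\|<\tfrac1m,\quad
\|xc_j-ec_j\|<\tfrac1m\ \ (1\leq j\leq n).
\end{equation}
Since $e(Y)=0$, some net in $\Sigma$ converges weak* to $e$. The affine map
$$x\mapsto\big(\langle r_tx\rangle_{t\in F},\ ux-x,\
\langle xc_j-ec_j\rangle_{j=1}^n\big)$$
sends it to a weakly null net in the Banach space $l_1(S)^F\times l_1(S)\times E^n$.
A convex set has the same weak and norm closures, and the claim follows.

Well order $\pf(T)\times\ben\times\{0,1\}$ in order type $\kappa$. By recursion, choose
for each triple $(F,m,i)$ a finitely supported positive $x_{F,m,i}\in l_1(T)$ of norm
$\|e\|$ which satisfies (\ref{eqapprox}), in such a way that the supports are pairwise
disjoint. This is possible because fewer than $\kappa$ points have been used at each
stage. For $i\in\{0,1\}$, let $x_i$ be a weak* cluster point of the net
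$\langle x_{F,m,i}\rangle_{(F,m)\in\pf(T)\times\ben}$. The expressions in
(\ref{eqsystem}) are weak* continuous in $x$, so $x_0$ and $x_1$ are solutions. Hence
$x_0=x_1=e$. But $x_0$ and $x_1$ are carried by disjoint sets, and $e\neq0$. This is a
contradiction.\end{proof}

\begin{corollary}\label{corweights} Let $S$ be an infinite semigroup and let $\omega$ be
a weight on $S$. Then $l_1(S,\omega)^{**}$ is not semisimple for either Arens product.
\end{corollary}

\begin{proof} For the first product, use Theorem \ref{thmmain} and the remarks after
Definition \ref{defconv}. The second product is the opposite of the first Arens
product for the opposite semigroup.\end{proof}

\begin{question} Is there any Banach algebra product on $l_1(\ben)$, necessarily not
positive, for which the second dual is semisimple?\end{question}

\section{Minimal ultrafilters which agree on the smallest ideal}

The arguments so far depend on convexity, and they do not produce members of
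$l_1(\beta S)$. For that algebra we use a combinatorial method.

Glasner, Tsankov, Weiss, and Zucker \cite{GTWZ}, building on Furstenberg's work on
disjointness \cite{F}, showed that for an infinite group $G$ there are distinct
members of $\beta G$ which act in the same way on the universal minimal flow. We
shall find two such ultrafilters inside the smallest ideal. Bernshteyn \cite{B}
introduced the Lov\'asz Local Lemma into this subject, and the inductive step of
Lemma \ref{lempattern} adapts his idea. The Local Lemma \cite{EL} says that if each
of finitely many events has probability at most $\alpha$ and is mutually independent
of all but at most $d$ of the events, where $d\geq1$ and $4\alpha d\leq1$, then with
positive probability none of them occurs.

\begin{definition}\label{defrec} Let $S$ be a semigroup. A function $z:S\to\{0,1\}$ is
{\it uniformly recurrent\/} if for each $W\in\pf(S)$ there is $H\in\pf(S)$ such that
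$$(\forall t\in S)(\exists h\in H)(\forall w\in W)\big(z(wht)=z(w)\big).$$
Let $\mathcal B$ be the Boolean algebra generated by those subsets of $S$ whose
characteristic functions are uniformly recurrent.\end{definition}

The following lemma is standard.

\begin{lemma}\label{lemrec} Let $S$ be a semigroup, $B\subseteq S$, and $r\in K(\beta S)$.
Then the characteristic function of $Br^{-1}$ is uniformly recurrent.\end{lemma}

\begin{proof} Let $L$ be the minimal left ideal containing $r$, and let $W\in\pf(S)$.
The set $U=\{x\in\beta S:(\forall w\in W)(B\in wx\Leftrightarrow B\in wr)\}$ is an open
neighborhood of $r$. For each $x\in L$, $Sx$ is dense in $L$, so $hx\in U$ for some
$h\in S$. By compactness, one finite set $H$ supplies such an $h$ for every $x\in L$.
Apply this to $x=tr$.\end{proof}

We shall twice use the following observation. If $S$ is left cancellative and
$Q,Y\subseteq S$, then at most $|Q|\cdot|Y|$ elements $t$ satisfy $Qt\cap Y\neq\emp$.

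\begin{lemma}\label{lempattern} Let $S$ be an infinite cancellative semigroup, let
$F\in\pf(S)$, and let $z_1,\ldots,z_k$ be uniformly recurrent, where $k\geq0$. There is
$D\in\pf(S)$ with the following property. For every $\Phi:D\times\{0,1\}^k\to\{0,1\}$
there is $\pi:FD\to\{0,1\}$ such that
$$(\forall t\in S)(\exists s\in D)(\forall x\in Fs)
\big(\pi(x)=\Phi(s,z_1(st),\ldots,z_k(st))\big).$$
\end{lemma}

\begin{proof} We use induction on $k$. For $k=0$, take $D$ to be a singleton and $\pi$
to be constant. Let $k\geq1$, let $D_0$ work for $z_1,\ldots,z_{k-1}$, and put $Q=FD_0$
and $m=|Q|$. Choose $N\in\ben$ such that
$$4(mN)^2(1-2^{-m})^N\leq1.$$
Choose $V\subseteq S$ with $|V|=N$ such that the sets $Qv$, for $v\in V$, are pairwise
disjoint. Take $H$ from Definition \ref{defrec} for $z_k$ and $W=D_0V$, and let
$D=D_0VH$.

Let $\Phi:D\times\{0,1\}^k\to\{0,1\}$ be given. For $v\in V$ and $h\in H$, define
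$\Phi_{v,h}$ on $D_0\times\{0,1\}^{k-1}$ by
$$\Phi_{v,h}(s,\xi_1,\ldots,\xi_{k-1})=\Phi\big(svh,\xi_1,\ldots,\xi_{k-1},z_k(sv)\big),$$
and let $\pi_{v,h}:Q\to\{0,1\}$ be provided for it by the induction hypothesis.

Choose $\pi:FD\to\{0,1\}$ uniformly at random. For $h\in H$, let ${\mathcal E}_h$ be the
event that there is no $v\in V$ with
\begin{equation}\label{eqmatch}
\pi(xvh)=\pi_{v,h}(x)\quad\hbox{for all }x\in Q.
\end{equation}
For fixed $h$, the $mN$ points $xvh$ are distinct by right cancellation and the choice
of $V$. So ${\mathcal E}_h$ has probability $(1-2^{-m})^N$. It depends only on the values
of $\pi$ on $QVh$, and at most $(mN)^2$ elements $h'$ satisfy $QVh'\cap QVh\neq\emp$. By
the Local Lemma, we may fix $\pi$ for which no ${\mathcal E}_h$ occurs.

Let $t\in S$. Pick $h\in H$ such that $z_k(svht)=z_k(sv)$ for all $s\in D_0$ and $v\in V$.
Pick $v\in V$ satisfying (\ref{eqmatch}). Applying the property of $\pi_{v,h}$ to the
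element $vht$, we obtain $s\in D_0$ such that, for all $x\in Fs$,
\begin{align*}
\pi(xvh)=\pi_{v,h}(x)&=\Phi_{v,h}\big(s,z_1(svht),\ldots,z_{k-1}(svht)\big)\\
&=\Phi\big(svh,z_1(svht),\ldots,z_k(svht)\big).
\end{align*}
So $svh\in D$ is as required.\end{proof}

\begin{theorem}\label{thmagree} Let $S$ be an infinite cancellative semigroup. There are
distinct $p,q\in K(\beta S)$ such that $pr=qr$ for every $r\in K(\beta S)$.\end{theorem}

\begin{proof} There are $|S|$ pairs $(Q,\pi)$ with $Q\in\pf(S)$ and $\pi:Q\to\{0,1\}$. By a
recursion of length $|S|$, assign to each pair an element $t\in S$ so that the resulting
sets $Qt$ are pairwise disjoint. By right cancellation there is $A\subseteq S$ such that,
for each pair and its element $t$, we have $\chi_A(xt)=\pi(x)$ for all $x\in Q$. For
$F\in\pf(S)$ and $i\in\{0,1\}$, let
$$A_{F,i}=\{s\in S:(\forall x\in F)(\chi_A(xs)=i)\}.$$

We claim that there are no $F\in\pf(S)$ and $C\in\mathcal B$ with $A_{F,1}\subseteq C$ and
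$A_{F,0}\cap C=\emp$. Suppose that there are. Write $\chi_C=\Psi(z_1,\ldots,z_k)$, where
$\Psi:\{0,1\}^k\to\{0,1\}$ and each $z_j$ is uniformly recurrent. Take $D$ and $\pi$ from
Lemma \ref{lempattern} for $\Phi(s,\xi)=1-\Psi(\xi)$. Let $t$ be the element assigned to
$(FD,\pi)$. The lemma gives $s\in D$ such that
$$\chi_A(xst)=\pi(xs)=1-\chi_C(st)\quad\hbox{for all }x\in F.$$
If $st\in C$, this says that $st\in A_{F,0}$. If $st\notin C$, it says that $st\in A_{F,1}$.
Both are impossible, so the claim holds.

Let $X_i=\bigcap_{F\in\pf(S)}\overline{A_{F,i}}\subseteq\beta S$. Restriction to $\mathcal B$
maps $\beta S$ continuously to the Stone space of $\mathcal B$. If the images of $X_0$ and
$X_1$ were disjoint, some $C\in\mathcal B$ would satisfy $X_1\subseteq\overline C$ and
$X_0\cap\overline C=\emp$. The sets $A_{F,i}$ decrease as $F$ increases, so by compactness
this would contradict the claim. Hence there are $p_0\in X_1$ and $q_0\in X_0$ with
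$p_0\cap{\mathcal B}=q_0\cap\mathcal B$.

Let $r\in K(\beta S)$. For each $B\subseteq S$ we have $Br^{-1}\in\mathcal B$ by Lemma
\ref{lemrec}, so $B\in p_0r$ if and only if $B\in q_0r$. Thus $p_0r=q_0r$. Pick
$u\in K(\beta S)$, and let $p=up_0$ and $q=uq_0$. Then $p,q\in K(\beta S)$ and $pr=qr$ for all
$r\in K(\beta S)$. Finally $Ap_0^{-1}=S$ and $Aq_0^{-1}=\emp$, so $A\in p\setminus q$.
\end{proof}

\begin{corollary}\label{corlone} Let $S$ be an infinite cancellative semigroup, and let $T$
be a semigroup with $K(\beta S)\subseteq T\subseteq\beta S$. Then $l_1(T)$ is not semiprime.
In particular, none of $l_1(\beta\ben)$, $l_1(\beta\ben\setminus\ben)$, and $l_1(\beta\bez)$
is semisimple.\end{corollary}

\begin{proof} Take $p$ and $q$ from Theorem \ref{thmagree}, and let $x=\delta_p-\delta_q$. For
$y\in l_1(T)$, the element $yx$ is supported on $K(\beta S)$, so $xyx=0$.\end{proof}

\begin{question} Is there an infinite semigroup $S$ for which $l_1(\beta S)$ is semisimple?
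\end{question}

\section{The radical and sets of density zero}

If $S$ is left amenable, then $J(S)^2=\{0\}$, and the members of $J(S)$ vanish on every set
of Banach density zero. In other words, they are supported on $\Delta^*(S)$. One might
hope that the whole radical has these properties when $S$ is $(\ben,+)$ or $(\bez,+)$. We
conclude by showing that it has neither. Answering a question from \cite{DL}, White
\cite{W} found nilpotent elements of every index in the radical of
$M(\bigoplus_{n=1}^\infty\bez)$. A construction in the manner of Riesz products yields them
for $\bez$ itself.

\begin{theorem}\label{thmindex} Let $S$ be $(\ben,+)$ or $(\bez,+)$, and let $q\geq2$ be an
integer. There is $\mu$ in the radical of $M(S)$ which is carried by a set of Banach density
zero and satisfies $\mu^{q-1}\neq0=\mu^q$.\end{theorem}

\begin{proof} We work first in $M(\bez)$, whose center contains $l_1(\bez)$. Put
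$$y_j=\tfrac13\big(\delta_0+\delta_{q^{2j}}-\delta_{q^{2j+1}}\big),\qquad
x_n=y_0y_1\cdots y_{n-1},$$
and let $\mu$ be the weak* limit of $\langle x_n\rangle_{n=1}^\infty$ along a nonprincipal
ultrafilter. The union $D$ of the supports of the $x_n$ meets at most $3^m$ residue classes
modulo $q^{2m}$ for each $m$, so $d^*(D)=0$. Since $x_n(\{0\})=3^{-n}$, $\mu$ is carried by
$D\setminus\{0\}\subseteq\ben$.

For $a\geq0$, let $f(a)=(-1)^{l}$, where $l$ is the sum of the coefficients of the odd powers
of $q$ in the base $q$ expansion of $a$. Let $f(a)=0$ for $a<0$. When a product
$x_{n_1}\cdots x_{n_{q-1}}$ is expanded, each power of $q$ is used at most $q-1$ times in any
term, so no carrying occurs. A term located at $a$ therefore has sign $f(a)$, and
$(x_{n_1}\cdots x_{n_{q-1}})(f)=1$. Taking iterated limits gives $\mu^{q-1}(f)=1$.

In the expansion of $y_j^q$, terms of both signs occur at $q^{2j+1}$. So
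$\|y_j^q\|\leq\gamma$, where $\gamma=1-2\cdot3^{-q}$, and
$\|x_{n_1}\cdots x_{n_q}\|\leq\gamma^n$ whenever $n_1,\ldots,n_q\geq n$. We claim that, for
$y\in l_1(\bez)$ and $\nu_1,\ldots,\nu_i$ in the unit ball of $M(\bez)$,
$$\|y\mu\nu_1\cdots\mu\nu_i\|\leq\sup\{\|yx_{n_1}\cdots x_{n_i}\|:n_1,\ldots,n_i\geq n\}.$$
This is trivial for $i=0$. For $i\geq1$, let $w=\mu\nu_2\cdots\mu\nu_i$. Then $y\mu\nu_1w$ is a
weak* cluster point of the elements $yx_m\nu_1w=\nu_1(yx_mw)$, for $m\geq n$. Its norm is thus
at most $\sup_{m\geq n}\|yx_mw\|$, and the claim follows by induction.

Taking $i=q$ and letting $n\to\infty$, we see that the ideal of $M(\bez)$ generated by $\mu$ has
$q^{\rm th}$ power $\{0\}$. Its intersection with the subalgebra $M(\ben)$ is a nilpotent ideal
of $M(\ben)$ which contains $\mu$.\end{proof}

\begin{corollary}\label{cornotnil} The radicals of $M(\ben)$ and $M(\bez)$ contain elements
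which are not nilpotent.\end{corollary}

\begin{proof} The radical is a Banach space. If all of its elements were nilpotent, then by the
Baire Category Theorem there would be some $n$ with $x^n=0$ throughout a nonempty open subset of
it. Since $x\mapsto x^n$ is a polynomial map, it would vanish on the whole radical, contradicting
Theorem \ref{thmindex}.\end{proof}

\begin{question} Does the conclusion of Corollary {\rm\ref{cornotnil}} hold for $M(G)$ for every
infinite group $G$?\end{question}

\begin{thebibliography}{99}

\bibitem{B} A. Bernshteyn, {\it A short proof of Bernoulli disjointness via the local lemma\/},
Proc. Amer. Math. Soc. {\bf 148} (2020), 5235--5240.

\bibitem{C} P. Cembranos, {\it $C(K,E)$ contains a complemented copy of $c_0$\/},
Proc. Amer. Math. Soc. {\bf 91} (1984), 556--558.

\bibitem{CY} P. Civin and B. Yood, {\it The second conjugate space of a Banach algebra as an
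algebra\/}, Pacific J. Math. {\bf 11} (1961), 847--870.

\bibitem{DL} H. G. Dales and A. T.-M. Lau, {\it The second duals of Beurling algebras\/},
Mem. Amer. Math. Soc. {\bf 177} (2005), no. 836.

\bibitem{DLS} H. G. Dales, A. T.-M. Lau, and D. Strauss, {\it Banach algebras on semigroups and on
their compactifications\/}, Mem. Amer. Math. Soc. {\bf 205} (2010), no. 966.

\bibitem{DSZZ} H. G. Dales, D. Strauss, Y. Zelenyuk, and Yu. Zelenyuk, {\it Radicals of some
semigroup algebras\/}, Semigroup Forum {\bf 87} (2013), 80--96.

\bibitem{Da} M. M. Day, {\it Amenable semigroups\/}, Illinois J. Math. {\bf 1} (1957), 509--544.

\bibitem{Di} J. Diestel, {\it Sequences and series in Banach spaces\/}, Springer, New York, 1984.

\bibitem{EL} P. Erd\H os and L. Lov\'asz, {\it Problems and results on $3$-chromatic hypergraphs and
some related questions\/}, in Infinite and finite sets, North-Holland, Amsterdam, 1975, 609--627.

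\bibitem{F} H. Furstenberg, {\it Disjointness in ergodic theory, minimal sets, and a problem in
Diophantine approximation\/}, Math. Systems Theory {\bf 1} (1967), 1--49.

\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss, and A. Zucker, {\it Bernoulli disjointness\/},
Duke Math. J. {\bf 170} (2021), 615--651.

\bibitem{GHS} D. Glasscock, N. Hindman, and D. Strauss, {\it F\o lner, Banach, and translation
density are equal and other new results about density in left amenable semigroups\/},
arXiv:2412.14281.

\bibitem{Gr} E. E. Granirer, {\it The radical of $L^\infty(G)^*$\/}, Proc. Amer. Math. Soc.
{\bf 41} (1973), 321--324.

\bibitem{Gro} A. Grothendieck, {\it Sur les applications lin\'eaires faiblement compactes d'espaces
du type $C(K)$\/}, Canad. J. Math. {\bf 5} (1953), 129--173.

\bibitem{H} M. Hamana, {\it Injective envelopes of $C^*$-dynamical systems\/}, T\^ohoku Math. J.
{\bf 37} (1985), 463--487.

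\bibitem{HS} N. Hindman and D. Strauss, {\it Algebra in the Stone-\v Cech compactification: theory
and applications\/}, second edition, de Gruyter, Berlin, 2012.

\bibitem{K} M. Klawe, {\it On the dimension of left invariant means and left thick subsets\/},
Trans. Amer. Math. Soc. {\bf 231} (1977), 507--518.

\bibitem{M} A. Marrakchi, {\it On the weak relative Dixmier property\/}, Proc. London Math. Soc.
{\bf 122} (2021), 118--123.

\bibitem{R} H. P. Rosenthal, {\it On relatively disjoint families of measures, with some
applications to Banach space theory\/}, Studia Math. {\bf 37} (1970), 13--36.

\bibitem{W} J. T. White, {\it The radical of the bidual of a Beurling algebra\/}, Q. J. Math.
{\bf 69} (2018), 975--993.

\end{thebibliography}

\end{document}
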